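\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Components of spectral Riemann surfaces]
{Finiteness and irreducibility theorems for spectral Riemann surfaces
of tri-diagonal matrices and Sturm--Liouville operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive from Weyl's law that the eigenvalues of a self-adjoint
pencil $L+zB$ are branches of finitely many analytic functions of
$z.$ The result covers Jacobi matrices with power-like entries, except
for the exponents of the harmonic oscillator, and Sturm--Liouville
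operators with any nonconstant integrable perturbation. In both
classes the Spectral Riemann Surface is irreducible for an open dense
set of data, but not always. For off-diagonal entries with a
nontrivial modulation of period two we prove irreducibility, as
conjectured by Adduci, Djakov and Mityagin.
\end{abstract}

\maketitle

MSC: 47B36, 47A55, 34B24

\section{Introduction}

Let $L$ and $B$ be the infinite matrices
\begin{equation}
\label{1}
L=\begin{bmatrix}
q_1&0&0&\cdot\\ 0&q_2&0&\cdot\\ 0&0&q_3&\cdot\\
\cdot&\cdot&\cdot&\cdot
\end{bmatrix},
\quad
B=\begin{bmatrix}
0&b_1&0&\cdot\\ b_1&0&b_2&\cdot\\ 0&b_2&0&\cdot\\
\cdot&\cdot&\cdot&\cdot
\end{bmatrix},
\quad
\begin{array}{l} q_1<q_2<\cdots,\\[1mm] b_k>0,\end{array}
\end{equation}
where $q_k$ grows faster than $b_k.$ The spectrum of $L+zB$ in
$\ell^2(\N)$ is discrete, and for real $z$ it consists of simple
eigenvalues $E_1(z)<E_2(z)<\cdots.$ The {\em Spectral Riemann Surface}
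$$
G=\{(\lambda,z)\in\C^2:\ \lambda\in Sp(L+zB)\}
$$
is an analytic curve. Two eigenvalues are analytic continuations of
each other if and only if their graphs lie on the same irreducible
component of $G.$ The same terms are used for differential operators.

C. Bender and T. Wu \cite{BW} discovered that all levels of the
quartic oscillator of a given parity are branches of one function.
A. Eremenko and A. Gabrielov \cite{EG} proved this; see \cite{AG} for
polynomial potentials of higher degree. F. W. Sch\"afke established
irreducibility for the Mathieu equation (\cite{MSW}, pp.~88--89; see
also H. Volkmer \cite{V}). P. Djakov and B. Mityagin \cite{DM} adapted
his method to $q_k=k^2,$ $b_k=k^\alpha,$ and obtained irreducibility
for $\alpha\in[0,0.085]\cup[(2-\sqrt2)/4,1/2].$ For finite matrices,
generic irreducibility and several reducible families were found by
B. Shapiro \cite{Sh}; see also \cite{F}.

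In infinite dimension these proofs rest on the exact form of the
operator: they use Nevanlinna's theory for polynomial potentials, or
the signs of explicitly computed Taylor coefficients. We ask what
remains true without such information. \vspace{3mm}

1. {\em How many components can $G$ have if only the growth of the
entries is known, or if the potential is an arbitrary function?}
\vspace{2mm}

2. In \cite{DM}, Section 7.5, it is pointed out that no reducible
example was known with distinct diagonal and nonzero off-diagonal
entries. {\em Is irreducibility universal? If not, is it typical?}
\vspace{2mm}

3. J. Adduci, P. Djakov and B. Mityagin (\cite{ADM}, Section 4.3)
conjectured that $G$ is irreducible if $q_k=k^2,$ $0\le\alpha<1,$ and
\begin{equation}
\label{adm}
b_k=(2+(-1)^k)k^\alpha\quad\text{or}\quad
b_k=(1+\delta(-1)^{k-1})k^\alpha,\quad 0\le\delta<1.
\end{equation}
{\em Is this true?} \vspace{3mm}

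The following examples limit the possible answers. They are verified
in Section 8.1. \vspace{2mm}

Example 1. If $q_k=k,$ $b_k=\sqrt k,$ then $E_n(z)=n-z^2,$ so there
are infinitely many components. \vspace{2mm}

Example 2. If $q_k=k^2,$ $b_k=\sqrt{k(k+2)},$ then the parabola
$\lambda=1-z^2$ is a component. \vspace{2mm}

Example 3. If $q_k=k^2,$ $b_k=k+1/2,$ then $G$ is the union of two
disjoint curves, each with infinitely many sheets. \vspace{3mm}

Our main results need no smoothness of the entries or potentials.

\begin{Theorem}
\label{thm1}
Suppose that in (\ref{1}) the ratios $q_k/k^\gamma$ and
$b_k/k^\alpha$ have finite positive limits, where
$$
0\le\alpha<\gamma,\qquad(\gamma,\alpha)\ne(1,1/2).
$$

(a) The surface $G$ has finitely many irreducible components.

(b) If all entries except $b_1$ are fixed, then $G$ is irreducible for
an open dense set of $b_1\in(0,\infty).$ This set contains all
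sufficiently small $b_1.$
\end{Theorem}

By Example 1 the excluded pair is a true exception. By Examples 2 and
3 the set in (b) need not be the whole half-line.

\begin{Theorem}
\label{thm2}
Suppose that in (\ref{1}) we have $q_{k+1}-q_k\sim\gamma k^{\gamma-1}$
and
$$
\frac{b_{2k}}{(2k)^\alpha}\to\beta_0>0,\qquad
\frac{b_{2k+1}}{(2k)^\alpha}\to\beta_1>0,\qquad\beta_0\ne\beta_1,
$$
where $0\le\alpha<\gamma$ and $2\alpha\ne\gamma.$ Then $G$ is
irreducible.
\end{Theorem}

This proves the conjecture (\ref{adm}) in every case where the
modulation is present, that is, in all cases but $\delta=0.$

\begin{Theorem}
\label{thm3}
Let $V,W\in L^1(0,\pi)$ be real. Consider the equation
\begin{equation}
\label{sl}
-y''+V(t)y+zW(t)y=\lambda y
\end{equation}
with separated self-adjoint boundary conditions, or with
$y(\pi)=e^{i\theta}y(0),$ $y'(\pi)=e^{i\theta}y'(0),$ $\theta\in\R.$

(a) If $W$ is not a constant, then $G$ has finitely many irreducible
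components.

(b) If the conditions are separated or $\theta\notin\pi\Z,$ then for
every $V$ the set of $W$ for which $G$ is irreducible is open and
dense in the real space $L^1(0,\pi).$
\end{Theorem}

Both finiteness statements come from one principle. We call a pair
$(L,B)$ {\em admissible} if $L\ge1$ is a self-adjoint operator with
compact inverse in an infinite-dimensional Hilbert space, and $B$ is a
symmetric form such that $L^{-1/2}BL^{-1/2}$ is compact. (In the
examples, $L\ge1$ is achieved by a shift of $\lambda.$) We call the
pair {\em simple} if, in addition, $L+zB$ has only simple eigenvalues
for real $z.$ The quadratic forms are denoted by $L[f]$ and $B[f].$

\begin{Theorem}
\label{thm4}
Let $(L,B)$ be a simple pair, and let $0<\sigma\le\gamma.$ Suppose
that the limit
\begin{equation}
\label{W}
\Lambda(x)=\lim_{n\to\infty}n^{-\gamma}E_n(n^\sigma x)
\end{equation}
exists locally uniformly on $\R,$ and $\Lambda(0)>0.$ Then $G$ has
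finitely many irreducible components in each of the following cases:

(a) $\Lambda$ is not concave;

(b) $\Lambda$ is not a polynomial of degree at most two, and
\begin{equation}
\label{S}
|B[f]|\le KN^{-\sigma}\left(L[f]+N^\gamma\|f\|^2\right)
\quad\text{for all } N\ge1.
\end{equation}
\end{Theorem}

Condition (\ref{W}) is a form of the semiclassical Weyl law, and it
involves only real $z.$ See Section 8.3 for applications to anharmonic
oscillators with continuous potentials and to partial differential
operators.

The idea of summing over the sheets of one component is due to
Sch\"afke. We use sums that can be evaluated from the real spectrum
(Section 3), together with a convexity property of the components
(Section 2). Theorem~\ref{thm4} is proved in Section 4. Section 5
treats the dependence on a parameter. Theorems \ref{thm1} and
\ref{thm2} are proved in Section 6, and Theorem~\ref{thm3} in Section
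7. The letter $K$ denotes positive constants that may change from line
to line.

\section{Localization of the components}

1. Let $(L,B)$ be admissible. For $v=(\xi,\eta)\in\C^2$ we put
$$
T(v)=\xi L^{-1}-\eta L^{-1/2}BL^{-1/2}.
$$
Then $L+zB-\lambda=L^{1/2}(1-T(\lambda,z))L^{1/2}.$ We recall some
facts of perturbation theory (\cite{K}, Ch.~VII, \S\S3--4). The
operators $L+zB$ form an entire family of type (B) with compact
resolvent, and $G$ is an analytic curve. For real $z$ the eigenvalues,
repeated according to multiplicity, can be arranged into real analytic
functions $E_j$ on $\R,$ with $E_1(0)\le E_2(0)\le\cdots.$ Near a real
point, $G$ is the union of the complexified graphs of finitely many
$E_j.$

The graph of each $E_j$ lies on exactly one irreducible component. The
{\em class} of a component $X$ is the set $M$ of those $j$ for which
this component is $X.$ The real points of $X$ are exactly the points
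of the graphs of $E_j,$ $j\in M.$ We write $i\sim j$ if $i$ and $j$
belong to the same class.

If $f$ is a unit eigenvector, then $\lambda=L[f]+zB[f],$ where
$L[f]\ge1$ and $B[f]$ is real. Therefore $0\notin G,$ and
\begin{equation}
\label{hyp}
tv\notin G\quad\text{if}\quad v\in\R^2,\ t\in\C\setminus\R.
\end{equation}
For real $z$ we have $E_j'(z)=B[f]$ with a suitable unit eigenvector
$f.$ Hence
\begin{equation}
\label{mon}
\frac{d}{dr}\,\frac{E_j(r\eta)}{r}=-\frac{L[f]}{r^2}<0,
\qquad r>0,\ \eta\in\R.
\end{equation}
So the region $\Omega_j=\{(\lambda,z)\in\R^2:\lambda<E_j(z)\}$ is
star-shaped with respect to the origin. \vspace{3mm}

2. The next statement adapts L. G{\aa}rding's convexity theorem for
hyperbolic polynomials \cite{Ga}, and its proof, to our curves.

\begin{Proposition}
\label{conv}
The class $M$ of every component $X$ is nonempty, and the function
$\min_{j\in M}E_j$ is concave on $\R.$
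\end{Proposition}

\begin{proof}
Every analytic curve in $\C^2$ is the zero set of an entire function,
so let $X=\{g=0\}.$ Put $\Omega=\bigcap_{j\in M}\Omega_j,$ with
$\Omega=\R^2$ if $M$ is empty. This set is star-shaped and does not
meet $X.$ We claim that
\begin{equation}
\label{c1}
g((1-t)a+tb)\ne0\quad\text{if}\quad a\in\R^2,\ b\in\Omega,\ t\notin\R.
\end{equation}
For $\varepsilon>0$ and $0\le s\le1$ the function
$$
h_s(\tau)=g\left(\frac{s(a+\tau b)}{1+i\varepsilon+\tau}\right)
$$
is holomorphic in the closed upper half-plane, including $\infty.$ It
has no real zeros by (\ref{hyp}), and $h_s(\infty)=g(sb)\ne0.$ Since
$h_0$ is a nonzero constant, the argument principle shows that $h_1$
has no zeros in the upper half-plane. Let $\varepsilon\to0.$ As
$g(b)\ne0,$ Hurwitz's theorem gives $g((a+\tau b)/(1+\tau))\ne0$ for
$\operatorname{Im}\tau>0.$ The lower half-plane is treated with
$\varepsilon<0.$ This proves (\ref{c1}).

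Every point of $\C^2$ can be written as $(1-i)a+ib$ with real $a,b.$
So if $M$ were empty, $X$ would be empty by (\ref{c1}).

Now let $a,b\in\Omega.$ For $0\le s\le1$ the entire function
$t\mapsto g((1-t)sa+tsb)$ has no zeros on the circle with diameter
$[0,1].$ It has no zeros inside the circle for $s=0,$ and hence none
for $s=1.$ Thus the segment $[a,b]$ misses $X,$ so it stays below each
graph $E_j,$ $j\in M.$ This means that $\Omega$ is convex.
\end{proof}

\begin{Corollary}
\label{cor}
If the pair is simple and $E_n$ is not concave on $\R,$ then $n\sim j$
for some $j<n.$
\end{Corollary}

For the matrices (\ref{1}) we have $E_n''(0)=2(h_{n-1}-h_n),$
$n\ge2,$ where $h_k=b_k^2/(q_{k+1}-q_k).$ Consequently, {\em an
admissible pair (\ref{1}) has an irreducible surface whenever $h_k$ is
strictly decreasing.} For $q_k=k^2,$ $b_k=k^\alpha$ this happens if
$4^\alpha<5/3,$ which covers the gap between the two intervals of
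\cite{DM}.

\section{A trace formula for each component}

1. For $v=(\xi,\eta)\in\R^2$ let $m_j(v)$ be the Minkowski functional
of $\Omega_j.$ Thus $m_j(v)=1/r$ if the equation $E_j(r\eta)=r\xi$ has
a root $r>0,$ and $m_j(v)=0$ otherwise. By (\ref{mon}) the root is
unique and $m_j$ is continuous. The nonzero numbers among $m_j(v)$ and
$-m_j(-v),$ $j\in\N,$ are the nonzero eigenvalues of $T(v),$ with
their multiplicities. For $M\subset\N$ we put
\begin{equation}
\label{P}
P_n^M(v)=\sum_{j\in M}\left[m_j(v)^n+(-m_j(-v))^n\right].
\end{equation}
For $M=\N$ this is the trace of $T(v)^n,$ which is a polynomial in
$v.$ The same is true for each class. Below $S_k$ is the Schatten
class; see \cite{Si} for its properties.

\begin{Proposition}
\label{trace}
Suppose that $L^{-1}$ and $L^{-1/2}BL^{-1/2}$ belong to $S_k,$
$k\in\N.$ If $M$ is a class and $n\ge k+2,$ then $P^M_n$ is a
homogeneous polynomial of degree $n.$
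\end{Proposition}

This is related to the Lelong--Stoll canonical products \cite{LG}. We
give a direct proof.

\begin{proof}
The regularized determinant $\det_k(1-T(v))$ is an entire function
with zero set $G.$ Let $X$ be the component with class $M.$ Choose an
entire function $g$ that vanishes only on $X,$ with the same
multiplicity as the determinant. For $\eta\in\C$ let $Z(\eta)$ be the
list of the numbers $\mu=1/r,$ where $r$ runs over the zeros of
$g(r,r\eta).$ It is a part of the list of eigenvalues of $T(1,\eta).$
By Weyl's inequality,
\begin{equation}
\label{t1}
\sum_{\mu\in Z(\eta)}|\mu|^l\le K_l(1+|\eta|)^l,\qquad l\ge k.
\end{equation}

We show that $u(\eta)=\sum_{Z(\eta)}\mu^n$ is harmonic. Suppose that
$\psi$ is continuous and subharmonic in $\C$ and vanishes near $0.$
Then $\sum_{Z(\eta)}\psi(\mu)$ is subharmonic in $\eta,$ because
locally it is a finite sum over the roots of a Weierstrass polynomial.
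For $|\omega|=1,$ $0<\varepsilon<1$ and $0<\delta<(\varepsilon/2)^n$
put
$$
\chi(\mu)=\varepsilon|\mu|^{n-1}+\operatorname{Re}(\omega\mu^n),
\qquad
\psi=\begin{cases}\max(\chi-\delta,0),&|\mu|\le\varepsilon/2,\\
\chi-\delta,&|\mu|\ge\varepsilon/2.\end{cases}
$$
Since $\chi>\delta$ on the circle $|\mu|=\varepsilon/2,$ this $\psi$
has the required properties. Moreover,
$$
|\psi-\chi|\le\min(\delta,2|\mu|^{n-1})
\le2\delta^{1/(n-1)}|\mu|^{n-2}.
$$
Let $\delta\to0$ and then $\varepsilon\to0.$ By (\ref{t1}) the sums
converge locally uniformly to $\operatorname{Re}(\omega u).$ This
function is therefore subharmonic for every $\omega,$ so $u$ is
harmonic. By (\ref{t1}) and Liouville's theorem, the restriction of
$u$ to $\R$ is a polynomial of degree at most $n.$

Only countably many points of $X$ lie on other components. If $\eta$
is real and the line $\{(r,r\eta)\}$ avoids these points, then
$u(\eta)=P^M_n(1,\eta).$ The series (\ref{P}) converges locally
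uniformly by Dini's theorem, because
$\sum_j[m_j(v)^n+m_j(-v)^n]=\|T(v)\|_{S_n}^n$ is continuous. Hence
$u(\eta)=P^M_n(1,\eta)$ for all real $\eta.$ It remains to note that
$P^M_n$ is continuous and $P^M_n(tv)=t^nP^M_n(v)$ for real $t.$
\end{proof}

2. We shall also apply Proposition \ref{trace} to the rescaled pairs
\begin{equation}
\label{sc}
L_N=1+N^{-\gamma}L,\qquad B_N=N^{\sigma-\gamma}B,\qquad N\ge1.
\end{equation}
They have the same classes as $(L,B),$ and their eigenvalues are
$1+N^{-\gamma}E_j(N^\sigma x).$ We denote their Minkowski functionals
by $m_j^N.$ Condition (\ref{S}) says that $|B_N[f]|\le KL_N[f].$ Under
this condition,
\begin{equation}
\label{b1}
m^N_j(\xi,\eta)\le\max(\xi,0)+K|\eta|.
\end{equation}

\section{Asymptotics of $E_n(z)$ and the number of components}

1. We need Theorem \ref{thm4} in a form that allows the pair to vary.
We say that a sequence of simple pairs $(L^{(i)},B^{(i)})$ has {\em
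profile} $\Lambda$ if $\Lambda(0)>0$ and
$$
j^{-\gamma}E^{(i)}_j(j^\sigma x)\to\Lambda(x)\quad\text{as}\quad
\min(i,j)\to\infty,
$$
locally uniformly on $\R.$

\begin{Proposition}
\label{main}
Suppose that a sequence of simple pairs has profile $\Lambda,$ and
that the $i$-th pair has a class $M_i$ with $\min M_i\to\infty.$ Then

(a) $\Lambda$ is concave;

(b) if (\ref{S}) holds with the same $K$ for all $i,$ then $\Lambda$
is a polynomial of degree at most two.
\end{Proposition}

Theorem \ref{thm4} is the case of a constant sequence. Indeed,
different components have disjoint nonempty classes. If there are
infinitely many components, the least elements of their classes are
unbounded.

\begin{proof}
Part (a) follows from Proposition \ref{conv}, since $E_j^{(i)}$ is
concave for $j=\min M_i.$ The proof of (b) has three steps.
\vspace{2mm}

{\em Step 1. The limit of the terms in (\ref{P}).} For $a>0$ let
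$m(a,v)$ be the Minkowski functional of the region
$$
\{(y,x)\in\R^2:\ y<1+a^\gamma\Lambda(a^{-\sigma}x)\}.
$$
By (\ref{mon}) the function $\Lambda(r\eta)/r$ is non-increasing in
$r>0.$ So $(1+a^\gamma\Lambda(a^{-\sigma}r\eta))/r$ is strictly
decreasing, and it tends to $+\infty$ as $r\to0.$ It follows that $m$
is continuous, and that the functionals of the rescaled $i$-th pair
satisfy
\begin{equation}
\label{m1}
m^N_j(v)\to m(a,v)\quad\text{as}\quad i,N\to\infty,\ j/N\to a.
\end{equation}

There is $\varepsilon>0$ such that $E_j^{(i)}(z)\ge\varepsilon
j^\gamma$ for real $|z|\le\varepsilon j^\sigma$ and all large $i,j.$
For such $i,j$ this gives
$$
m_j^N(\xi,\eta)\le\varepsilon^{-1}
\max\left(|\xi|(N/j)^\gamma,\,|\eta|(N/j)^\sigma\right).
$$
Together with (\ref{b1}) and $\sigma\le\gamma,$ we obtain
\begin{equation}
\label{m2}
m_j^N(v)\le K|v|\min(1,(N/j)^\sigma),\qquad
m(a,v)\le K|v|\min(1,a^{-\sigma}).
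\end{equation}
Fix an integer $k>1/\sigma.$ By (\ref{m2}), Proposition \ref{trace}
applies with this $k$ to the rescaled pairs when $i$ is large.
\vspace{2mm}

{\em Step 2. For $n\ge k+2$ the function
$$
\varphi_n(a,v)=m(a,v)^n+(-m(a,-v))^n
$$
is, at $a=1,$ a homogeneous polynomial of degree $n$ in $v.$}

Suppose that this fails for some $n.$ Then there is a finite linear
combination $\ell$ of point evaluations that annihilates all such
polynomials but not $\varphi_n(1,\cdot).$ The function
$\psi(a)=\ell(\varphi_n(a,\cdot))$ is continuous and not identically
zero, and $|\psi(a)|\le K\min(1,a^{-n\sigma}).$ Its Mellin transform
$$
\widehat\psi(s)=\int_0^\infty\psi(a)a^{s-1}\,da
$$
is holomorphic for $0<\operatorname{Re}s<n\sigma$ and has at most
countably many zeros. Choose $p\in(1,n\sigma)$ so that
$\widehat\psi(s)\ne0$ on the line $\operatorname{Re}s=p.$

The classes $M_i$ may be very sparse, so we look at each of them on a
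suitable scale. This is the method of P\'olya peaks; compare
\cite{DS}. Let $\nu_i(t)$ be the number of elements of
$M_i\cap[1,t].$ Since $p>1,$ the ratio $\nu_i(t)/t^p$ attains its
maximum at some $N_i\in M_i,$ and $N_i\to\infty.$ The measures
$$
\omega_i=\frac1{\nu_i(N_i)}\sum_{j\in M_i}\delta_{j/N_i}
$$
satisfy
\begin{equation}
\label{m3}
\omega_i((0,a])\le a^p\quad(a>0),\qquad
\omega_i([1/2,1])\ge1-2^{-p}.
\end{equation}
A subsequence converges vaguely on $(0,\infty)$ to a measure
$\omega\ne0$ with $\omega((0,a))\le a^p.$

Fix $\tau>0$ and rescale the $i$-th pair with $N=\tau N_i.$ By
Proposition \ref{trace} we have $\ell(P_n^{M_i})=0$ for the rescaled
pair. Divide by $\nu_i(N_i)$ and let $i\to\infty.$ By (\ref{m2}) and
(\ref{m3}), the terms with $j/N_i\notin[1/R,R]$ contribute
$O(R^{-p}+R^{p-n\sigma}),$ uniformly in $i.$ For the other terms the
convergence in (\ref{m1}) is uniform. Hence
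\begin{equation}
\label{m4}
\int_0^\infty\psi(a/\tau)\,d\omega(a)=0\qquad\text{for all }\tau>0.
\end{equation}

Let $\widetilde\omega$ be the image of $a^{-p}d\omega(a)$ under
$u=\log a.$ Its mass on intervals of length one is bounded. By
(\ref{m4}) it annihilates all translates of the integrable function
$\psi(e^u)e^{pu}.$ So does the bounded function
$\chi*\widetilde\omega,$ for any continuous $\chi$ with compact
support. The Fourier transform of $\psi(e^u)e^{pu}$ has no real zeros,
so by Wiener's theorem (\cite{R}, Theorem 9.5) these translates span a
dense subspace of $L^1(\R).$ Thus $\chi*\widetilde\omega=0$ for every
$\chi,$ which contradicts $\omega\ne0.$ \vspace{2mm}

{\em Step 3. The profile is a parabola or a line.} Write
$\varphi_n=\varphi_n(1,\cdot),$ and let $S(v)$ and $Q(v)$ be the sum
and the product of $m(1,v)$ and $-m(1,-v).$ Then
$$
2Q^n=\varphi_n^2-\varphi_{2n},\qquad
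S\varphi_n=\varphi_{n+1}+Q\varphi_{n-1},\qquad
\varphi_n=S^n-nQS^{n-2}+\cdots.
$$
By the first identity, $Q^n$ is a polynomial for all large $n.$ So $Q$
is rational, and by unique factorization it is a polynomial. By the
second identity $S$ is rational. By the third it satisfies a monic
equation with polynomial coefficients, so it is a polynomial too. By
homogeneity, $S$ is a linear form and $Q$ is a quadratic form.

Since $m(1,(-1,0))=0,$ we have $Q(1,0)=0$ and $S(1,0)>0.$ At the point
$v=(1+\Lambda(x),x)$ we have $m(1,v)=1,$ and so $1-S(v)+Q(v)=0.$ This
equation has the form
$$
(S(1,0)+c_0x)(1+\Lambda(x))=1+c_1x+c_2x^2,\qquad x\in\R.
$$
If $c_0\ne0,$ the right side vanishes at the root of the first factor
and is divisible by it. In either case the continuous function
$\Lambda$ is a polynomial of degree at most two.
\end{proof}

2. In applications the profile is found by counting eigenvalues.
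Suppose that for all $y\in\R,$ whenever $i,N\to\infty$ and $x'\to x,$
\begin{equation}
\label{count}
\frac1N\,\#\{j:\ E^{(i)}_j(N^\sigma x')<N^\gamma y\}\to w(y,x).
\end{equation}
Suppose also that $w(\cdot,x)$ is continuous, increases from $0$ to
$\infty,$ and increases strictly where it is positive. Then the
sequence has a profile, which is determined by $w(\Lambda(x),x)=1.$

\section{Analytic continuation in a parameter}

1. The relation $i\sim j$ is stable under small perturbations.

\begin{Lemma}
\label{stab}
Let $H(z)$ and $H_i(z)$ be entire families with compact resolvents.
Suppose that $(H_i(z)-\lambda)^{-1}\to(H(z)-\lambda)^{-1}$ in norm,
locally uniformly off the surface $G$ of $H.$ Let two points of one
component of $G$ be algebraically simple eigenvalues. Then, for large
$i,$ the eigenvalues of $H_i$ that approximate them lie on one
component of the surface of $H_i.$
\end{Lemma}

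Here $H_i$ may act in a subspace, and its resolvent is then extended
by zero.

\begin{proof}
The multiple eigenvalues form a proper analytic subset of the
component, which is discrete. So the two points can be joined by a
path $(\lambda(t),z(t))$ of simple eigenvalues. By compactness there
is $\varepsilon>0$ such that $\lambda(t)$ is the only eigenvalue of
$H(z(t))$ within distance $2\varepsilon.$ The Riesz projectors for the
circles $|\lambda-\lambda(t)|=\varepsilon$ converge uniformly in $t.$
Hence, for large $i,$ each circle contains exactly one eigenvalue of
$H_i(z(t)),$ and it is simple. These eigenvalues form a path of smooth
points of the surface of $H_i,$ and such a path stays on one
component.
\end{proof}

2. Let $(L,B)$ and $(L,D)$ be admissible, and let $J$ be an open
interval such that the pairs $(L,B+cD),$ $c\in J,$ are simple. We add
$c$ to the notation for the objects attached to these pairs.

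\begin{Proposition}
\label{def}
Suppose that the following conditions hold.

(i) Each point of $J$ has a neighborhood and a number $\kappa$ such
that, for $c$ in this neighborhood, every class meets $[1,\kappa].$

(ii) $L^{-1},$ $L^{-1/2}BL^{-1/2}$ and $L^{-1/2}DL^{-1/2}$ belong to
$S_k.$

(iii) For all $M\subset\N,$ $c_0\in J$ and $n\ge k+2$ there is a
polynomial $R$ in two variables such that, for each $c\in J,$
$$
P_n^M(1,\eta;c)-P_n^M(1,\eta;c_0)=R(\eta,c\eta)+o(\eta^n),
\qquad\eta\to0.
$$

\noindent Then the set of $c\in J$ for which $G_c$ is irreducible is
open, and it is either empty or dense.
\end{Proposition}

\begin{proof}
By Lemma \ref{stab} each set $\{c:i\sim_cj\}$ is open. Together with
(i) this proves the first claim. Suppose that $G_c$ is reducible for
all $c$ in an open interval. We have to show that it is reducible for
all $c\in J.$

We may assume that one $\kappa$ serves the whole interval. Take a
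point $c_0$ in it where the number of classes is least. On a smaller
interval $I\ni c_0,$ equivalent elements of $[1,\kappa]$ remain
equivalent. By minimality, the partition of $[1,\kappa]$ is constant
on $I.$ Let $l_1,\dots,l_r$ represent its parts. For each $j$ the sets
$\{c\in I:j\sim_cl_s\}$ are open and disjoint, and they cover $I.$ So
one of them equals $I.$ Thus some set $M\ne\N$ is a class for all
$c\in I.$

Put $n_0=k+2.$ By Proposition \ref{trace} and (iii), for $n\ge n_0$
there are homogeneous polynomials $\widetilde P_n$ of degree $n$ in
three variables with
$$
P_n^M(\xi,\eta;c)=\widetilde P_n(\xi,\eta,c\eta),\qquad c\in I.
$$
Let $\mathcal W(t)=(1-t)\exp\sum_{n<n_0}t^n/n.$ For $v\in\R^2$ and
$c\in I$ the product
$$
\Phi(r;v,c)=\prod_{j\in M}\mathcal W(rm_j(v;c))\,
\mathcal W(-rm_j(-v;c))
$$
is entire in $r,$ and
$\log|\Phi|\le K|r|^{n_0}\|T(v;c)\|_{S_{n_0}}^{n_0}.$ For small $r$ it
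equals $\exp(-\sum_{n\ge n_0}r^nP^M_n/n).$ Therefore its Taylor
coefficients have the form $\Phi_n(\xi,\eta,c\eta),$ where $\Phi_n$ is
a homogeneous polynomial of degree $n.$

The points $(\xi,\eta,c\eta),$ $c\in I,$ cover some closed cube in
$\R^3.$ By Cauchy's inequality, $|\Phi_n|^{1/n}\to0$ uniformly on this
cube. Bernstein's bound for the growth of a polynomial off an
interval, applied in each variable, gives the same on every compact
subset of $\C^3.$ So $\Psi=\sum\Phi_n$ is an entire function, and
$\Psi(\xi,\eta,c\eta)=\Phi(1;v,c)$ for $v\in\R^2,$ $c\in I.$

For $j\in M$ we get $\Psi(E_j(z;c),z,cz)=0$ on $\R\times I.$ This
identity extends to $\R\times J,$ where $E_j$ is real analytic. For
$l\notin M$ the product formula gives $\Psi(E_l(0),0,0)\ne0,$ and this
value does not depend on $c.$ Hence, for every $c\in J,$ the function
$\Psi(\lambda,z,cz)$ vanishes on a component of $G_c$ but not on all
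of $G_c.$
\end{proof}

\section{Spectral Riemann Surfaces of tri-diagonal matrices}

1. In this section $(L,B)$ is given by (\ref{1}), with $q_1\ge1$ and
\begin{equation}
\label{size}
q_k\asymp k^\gamma,\qquad b_k\asymp k^\alpha,\qquad
0\le\alpha<\gamma,\qquad\sigma=\gamma-\alpha.
\end{equation}
The standard basis is denoted by $e_k.$ Such a pair is simple. It
satisfies (\ref{S}), because $|B[f]|\le K\sum k^\alpha|f_k|^2$ and
$(k/N)^\alpha\le1+(k/N)^\gamma.$ The entries in the $k$-th row of
$T(v)$ are $O(k^{-\sigma}),$ so Proposition \ref{trace} applies.

Put $\tau=\gamma/\sigma\ge1.$ For each fixed $j$ and all real $z,$
\begin{equation}
\label{low}
-K(1+|z|^\tau)\le E_j(z)\le K-|z|^\tau/K.
\end{equation}
The lower bound follows from the above estimate of $B[f].$ For the
upper bound, apply the minimax principle to the span of the vectors
$e_{k+3l}-(\operatorname{sgn}z)e_{k+3l+1},$ $1\le l\le j,$ where
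$k=[\varepsilon|z|^{1/\sigma}]$ and $\varepsilon$ is small.

\begin{Proposition}
\label{inf}
If (\ref{size}) holds and $\gamma\ne2\alpha,$ then every class is
infinite.
\end{Proposition}

\begin{proof}
Let $M$ be a finite class, and let $n>\tau$ be large. By (\ref{low}),
for $j\in M,$ small real $\eta$ and $N\to\infty,$
$$
|\eta|^\tau/K-o(1)\le m_j^N(1,\eta)-1\le K|\eta|^\tau+o(1).
$$
By (\ref{b1}), $m^N_j(-1,-\eta)\le K|\eta|.$ So the polynomials
$P_n^M(1,\eta)$ of the rescaled pairs are bounded near $0.$ A
subsequence converges to a polynomial $P$ with
$$
|\eta|^\tau/K\le P(\eta)-\#M\le K|\eta|^\tau
$$
for small real $\eta.$ Hence $\tau$ is an even integer.

We return to the original pair. The functions $m_j(1,\eta)$ are
analytic at $\eta=0.$ By Proposition \ref{trace}, so is
$\sum_{j\in M}m_j(-1,\eta)^n.$ On the other hand, (\ref{low}) applied
to the equation $E_j(r\eta)=-r$ gives
$m_j(-1,\eta)\asymp|\eta|^{\tau/(\tau-1)}$ as $\eta\to0.$ Thus
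$n\tau/(\tau-1)$ is an integer for all large $n.$ This forces
$\tau=2,$ that is, $\gamma=2\alpha.$
\end{proof}

2. For Theorem \ref{thm1} we rescale $\lambda$ and $z$ so that
$q_k\sim k^\gamma$ and $b_k\sim k^\alpha.$

\begin{Lemma}
\label{prof}
Every sequence of such pairs in which only $b_1$ varies, and stays
bounded, has the same profile $\Lambda.$ If
$(\gamma,\alpha)\ne(1,1/2),$ then $\Lambda$ is not a polynomial of
degree at most two.
\end{Lemma}

\begin{proof}
We claim that (\ref{count}) holds with
$$
w(y,x)=\frac1\pi\operatorname{meas}
\{(u,\theta)\in(0,\infty)\times(0,\pi):\
u^\gamma+2xu^\alpha\cos\theta<y\}.
$$
This is the formula of Kac, Murdock and Szeg\H{o} \cite{KMS}. To
obtain it, cut the matrix $N^{-\gamma}(L+N^\sigma x'B)$ at the indices
$[l\varepsilon N],$ $1\le l\le R/\varepsilon.$ This changes the count
by $O(1).$ If $R$ is large, the infinite block has no spectrum below
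$y.$ The first block has size at most $\varepsilon N.$ Each other
block is close in norm to the Toeplitz matrix with diagonal $u^\gamma$
and off-diagonal $xu^\alpha,$ where $u=l\varepsilon.$ The error tends
to $0$ uniformly in $l$ as $N\to\infty$ and then $\varepsilon\to0.$
Such a matrix of size $d$ has the eigenvalues
$u^\gamma+2xu^\alpha\cos(\pi s/(d+1)),$ $1\le s\le d,$ and summation
over the blocks proves the claim.

The function $w(\cdot,x)$ is continuous. It vanishes for
$y\le y_0(x)=\inf_{u>0}(u^\gamma-2|x|u^\alpha)$ and increases strictly
for larger $y.$ So the profile exists; it is even, and $\Lambda(0)=1.$

Suppose that $\Lambda(x)=1-cx^2.$ Since
$w(a^\gamma y,a^\sigma x)=aw(y,x),$ the root of $w(y,1)=a$ is
$y=a^\gamma-ca^{\gamma-2\sigma}.$ As $a\to0$ it must tend to
$y_0(1),$ which is finite and negative. Hence
$\gamma=2\sigma=2\alpha$ and $c=-y_0(1)=1.$ Then $\Lambda(1)=0,$ and
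$$
1=w(0,1)=I(1/\alpha),\qquad\text{where}\quad
I(s)=\frac1\pi\int_0^{\pi/2}(2\cos\theta)^s\,d\theta.
$$
The function $I$ is convex, $I(0)=1/2$ and $I(2)=1.$ Therefore
$1/\alpha=2$ and $\gamma=1.$
\end{proof}

3. {\em Proof of Theorem \ref{thm1}.} By Lemma \ref{prof} and
Proposition \ref{main}(b), for every $R$ there is $\kappa$ such that
each class meets $[1,\kappa]$ whenever $0<b_1\le R.$ This proves (a).

Next we show that $G$ is irreducible for small $b_1.$ Take $\kappa$
for $R=1$ and fix $j$ with $2\le j\le\kappa.$ Let $F_1<F_2<\cdots$ be
the eigenvalues of the matrix $L+zB$ with the first row and column
removed. As $b_1\to0,$ $E_j(z)$ tends to the $j$-th smallest of the
numbers $q_1,F_1(z),F_2(z),\dots,$ which we denote by $E_j^0(z).$ We
have $F_{j-1}(0)=q_j>q_1,$ and $F_{j-1}(z)\to-\infty$ as $z\to\infty$
by (\ref{low}). So $F_{j-1}<q_1<F_j$ on some interval, and $E_j^0=q_1$
there. Since $E_j^0(0)=q_j>q_1,$ the function $E_j^0$ is not concave.
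Hence $E_2,\dots,E_\kappa$ are not concave for small $b_1,$ and $G$ is
irreducible by Corollary \ref{cor}.

Now we apply Proposition \ref{def} with $c=b_1$ and $J=(0,\infty).$
The only nonzero entries of $D$ are $D_{12}=D_{21}=1.$ It remains to
check (iii). Put $h=n+2$ and $T=T(1,\eta;c).$ For $j\le h$ and small
$\eta,$ the eigenvalue $m_j(1,\eta;c)$ of $T$ is an analytic function
of $(\eta,c\eta).$ So these terms of (\ref{P}) have the required form.

Let $\Pi$ be the projector on the orthogonal complement of the
corresponding $h$ eigenvectors. Any other nonzero eigenvalue $\mu$ is
simple, and its unit eigenvector $f$ satisfies
$|\partial\mu/\partial c|\le K(|f_1|^2+|f_2|^2).$ By Bessel's
inequality, the sum of the absolute values of the $c$-derivatives of
all other terms of (\ref{P}) is at most
$K(\|\Pi e_1\|^2+\|\Pi e_2\|^2).$

Put $p(t)=\prod_{k\le h}(t-1/q_k),$ and expand $p(T)^he_i,$ $i=1,2,$
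in powers of $\eta.$ A term of order $l\le h-2$ contains a factor
$p(L^{-1})$ that acts on a vector in the span of $e_1,\dots,e_{l+2},$
so it vanishes. On the range of $\Pi$ the operator $p(T)$ has a
uniformly bounded inverse. Thus $\Pi e_i=O(\eta^{h-1}),$ locally
uniformly in $c.$ Integration from $c_0$ to $c$ gives (iii), and
Theorem \ref{thm1} is proved. \qed \vspace{3mm}

4. For Theorem \ref{thm2} we look at $L+zB$ near a large index. The
limit is the Wannier--Stark operator in $\ell^2(\Z),$
$$
(H(\zeta)f)_k=kf_k+\zeta(\beta_{k-1}f_{k-1}+\beta_kf_{k+1}),
$$
where $\beta_k=\beta_0$ for even $k$ and $\beta_k=\beta_1$ for odd
$k.$

\begin{Lemma}
\label{stark}
If $\beta_0,\beta_1>0$ and $\beta_0\ne\beta_1,$ then all points
$(k,0),$ $k\in\Z,$ lie on one component of the surface of $H(\zeta).$
\end{Lemma}

\begin{proof}
Write
$\beta_0e^{i\theta}+\beta_1e^{-i\theta}=r(\theta)e^{i\phi(\theta)}$
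with $\phi$ smooth and $\phi(0)=0.$ Since $\beta_0\ne\beta_1,$ we have
$r>0$ and $\phi(\pi)=\pm\pi.$ The functions
$$
y_\pm(\theta)=\sum_{k\ \mathrm{even}}f_ke^{ik\theta}\pm
e^{-i\phi(\theta)}\sum_{k\ \mathrm{odd}}f_ke^{ik\theta}
$$
have period $\pi.$ For $y=(y_+,y_-)$ the equation
$H(\zeta)f=\lambda f$ becomes
$$
y'=i(\lambda-\phi'/2)y+iAy,\qquad
A=\begin{bmatrix}-\zeta r&\phi'/2\\ \phi'/2&\zeta r\end{bmatrix}.
$$
Let $U(\zeta)$ be the monodromy matrix of $y'=iAy$ on $[0,\pi].$ It
has determinant one and is unitary for real $\zeta.$ A nonzero
periodic solution exists if and only if
\begin{equation}
\label{disp}
\sin\pi\lambda=g(\zeta),\qquad\text{where}\quad
g=\pm\tfrac12\operatorname{tr}U
\end{equation}
and the sign is that of $\phi(\pi).$ Variation of constants and one
integration by parts give
\begin{equation}
\label{as}
g(\zeta)=\pm\cos\rho\zeta+O(1/|\zeta|),\qquad
|\operatorname{Im}\zeta|\le1,\qquad\rho=\int_0^\pi r\,d\theta.
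\end{equation}

For real $\zeta\ne0$ the eigenvalues of $H(\zeta)$ are simple, because
the Wronskian of two $\ell^2$ solutions vanishes. Hence $U(\zeta)$ is
not $\pm$ the identity. Also $g(0)=0.$ Therefore $-1<g<1$ on $\R,$ and
(\ref{disp}) has exactly one real branch
$\lambda_k(\zeta)\in(k-1/2,k+1/2)$ for each $k,$ with
$\lambda_k(0)=k.$

Fix $k.$ Take a large real point where the main term of (\ref{as})
equals $(-1)^k,$ and a small disk of fixed radius about it. By
Rouch\'e's theorem, $g-(-1)^k$ has exactly two zeros in this disk.
They are not real, so they are conjugate and simple. Over the disk,
(\ref{disp}) has two solutions near $k+1/2.$ A loop around one of the
zeros interchanges them, and for real $\zeta$ they are $\lambda_k$ and
$\lambda_{k+1}.$
\end{proof}

5. {\em Proof of Theorem \ref{thm2}.} For even $j$ put
$d_j=\gamma j^{\gamma-1}$ and
$$
H_j(\zeta)=d_j^{-1}(L-q_j)+\zeta j^{-\alpha}B.
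$$
After a shift of the index by $j,$ this operator acts in a subspace of
$\ell^2(\Z).$ Its diagonal entries are $u_k=(q_{j+k}-q_j)/d_j,$ and
its off-diagonal entries are $\zeta v_k$ with
$v_k=j^{-\alpha}b_{j+k}.$ For fixed $k$ we have $u_k\to k$ and
$v_k\to\beta_k$ as $j\to\infty.$ Moreover, for large $j,$
$$
\begin{array}{lll}
|u_k|\ge|k|/K,&v_k\le K&\text{if } -j<k\le j,\\[1mm]
u_k\ge j(1+k/j)^\gamma/K,\quad&v_k\le K(1+k/j)^\alpha\quad&
\text{if } k\ge j.
\end{array}
$$

Let $Y_j$ be the diagonal matrix with entries $(u_k-i)^{-1/2},$
extended by zero, and let $C_j=j^{-\alpha}Y_jBY_j.$ The entries in the
$k$-th rows of $Y_j^2$ and $C_j$ are $O(1/\min(1+|k|,j)).$ So $Y_j$
and $C_j$ converge in norm to the corresponding compact operators for
$H.$ Since
$$
(H_j(\zeta)-\lambda)^{-1}
=Y_j\left(1+\zeta C_j+(i-\lambda)Y_j^2\right)^{-1}Y_j,
$$
the resolvents converge as required in Lemma \ref{stab}.

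By Lemmas \ref{stab} and \ref{stark}, $j\sim j+1\sim j+2$ for all
large even $j.$ So one class contains all large integers. Any other
class would be finite, which is impossible by Proposition \ref{inf}.
Theorem \ref{thm2} is proved. \qed

\section{Spectral Riemann Surfaces of Sturm--Liouville operators}

1. Now $L=-d^2/dt^2+V,$ $B$ is multiplication by $W,$ and
$\gamma=\sigma=2.$ The pair is admissible, since $H^1(0,\pi)$ embeds
compactly in $C[0,\pi].$ It is simple if the boundary conditions are
separated or $\theta\notin\pi\Z.$ We consider these cases first.

If $W_i\to W$ in $L^1,$ then (\ref{count}) holds with
\begin{equation}
\label{wsl}
w(y,x)=\frac1\pi\int_0^\pi\sqrt{(y-xW(t))_+}\,dt.
\end{equation}
We recall the proof of this classical formula, because we need its
uniformity. A change of boundary conditions changes the count by at
most two, so we use the Dirichlet conditions. By Sturm's theorem and
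Lyapunov's inequality, the number of negative eigenvalues of
$-d^2/dt^2-U$ on an interval of length $l$ is at most
\begin{equation}
\label{ly}
\tfrac12\sqrt{l\,\|U\|_{L^1}}.
\end{equation}
We have to count the negative eigenvalues of $-d^2/dt^2-N^2U,$ where
$U=y-x'W_i-V/N^2$ tends to $y-xW$ in $L^1.$ For a fixed step function
$U_0$ the count is $\pi^{-1}N\int\sqrt{(U_0)_+}+O(1).$ Write
$$
-\frac{d^2}{dt^2}-N^2U=
\Big(-(1-\varepsilon)\frac{d^2}{dt^2}-N^2U_0\Big)
+\Big(-\varepsilon\frac{d^2}{dt^2}-N^2(U-U_0)\Big).
$$
The number of negative eigenvalues is subadditive. We apply (\ref{ly})
to the last term and pass to the limit. Then we let $U_0\to y-xW,$ and
finally $\varepsilon\to0.$ This gives the upper bound in
(\ref{count}). The lower bound follows by exchanging the roles of $U$
and $U_0.$

\begin{Lemma}
\label{nc}
If $W$ is not a constant, the profile defined by (\ref{wsl}) is not
concave.
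\end{Lemma}

\begin{proof}
We have $\Lambda(0)=1.$ If $\Lambda$ is concave, then
$\Lambda(x)\le1+sx$ for some $s.$ Replacing $W$ by $W-s,$ we may
assume that $\Lambda\le1,$ so $w(1,x)\ge1$ for all $x.$ Put
$\rho(u)=\sqrt{1+u}+\sqrt{(1-u)_+}-2.$ Then
$$
f(x):=w(1,x)+w(1,-x)-2=\frac1\pi\int_0^\pi\rho(x|W(t)|)\,dt\ge0,
\qquad x>0.
$$
The function $\rho(u)/u^2$ is absolutely integrable on $(0,\infty),$
and integration by parts gives
$$
\int_0^\infty\frac{\rho(u)}{u^2}\,du=\frac12\lim_{\varepsilon\to0}
\left(\int_\varepsilon^\infty\frac{du}{u\sqrt{1+u}}
-\int_\varepsilon^1\frac{du}{u\sqrt{1-u}}\right)=0,
$$
since both integrals equal $\log(4/\varepsilon)+o(1).$ As $W\in L^1,$
Fubini's theorem yields $\int_0^\infty f(x)x^{-2}dx=0.$ Hence
$f\equiv0.$ But $f(x)\to\infty$ as $x\to\infty,$ because $W\ne0.$
\end{proof}

2. {\em Proof of Theorem \ref{thm3}(a).} For simple pairs we apply
Lemma \ref{nc} and Theorem \ref{thm4}(a). If $\theta\in\pi\Z,$ then by
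Floquet theory only the two ends of the same spectral gap can
coincide. So the analytic branch $E_j$ stays between the $(j-1)$-th
and the $(j+1)$-th eigenvalue. If $M$ is a class and $\kappa=\min M,$
the concave function $\min_{j\in M}E_j$ lies between the
$(\kappa-1)$-th and the $(\kappa+1)$-th eigenvalue. If these numbers
$\kappa$ were unbounded, $\Lambda$ would be concave, contrary to Lemma
\ref{nc}. \qed \vspace{3mm}

3. {\em Proof of Theorem \ref{thm3}(b).} By Proposition \ref{main}(a)
and Lemma \ref{nc}, every nonconstant $W$ has a neighborhood in $L^1$
in which all classes meet a fixed interval $[1,\kappa].$ Together with
Lemma \ref{stab}, this proves openness.

Next we construct one bounded $W^*$ with an irreducible surface. Take
a bounded nonconstant $W_0,$ and a point $t_0\in(0,\pi)$ at which no
eigenfunction of $L$ vanishes. Put
$$
W_\varepsilon=W_0+\varepsilon^{-3}
\mathbf 1_{[t_0,\,t_0+\varepsilon^2]}.
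$$
Impose Dirichlet conditions at the ends of the short interval. By
(\ref{ly}), this interval contributes $O(N\sqrt\varepsilon)$
eigenvalues to the count in (\ref{count}). So for $\varepsilon\to0$
the profile is that of $W_0,$ and one $\kappa$ serves all small
$\varepsilon.$

The forms of $\varepsilon W_\varepsilon$ converge, in the norm of
forms on $H^1,$ to the rank one form $|y(t_0)|^2.$ For the limit pair
the $j$-th eigenvalue, $j\ge2,$ is bounded below by $E_{j-1}(0)$ and
has a nonzero derivative at $z=0.$ So it is not concave on $\R.$ Hence
$E_2,\dots,E_\kappa$ are not concave for $W^*=W_\varepsilon$ with
small $\varepsilon,$ and the surface of $W^*$ is irreducible by
Corollary \ref{cor}.

Let $W$ be bounded and nonconstant. Such functions are dense in
$L^1.$ If the line $W+cD,$ where $D=W^*-W,$ contains a constant, then
$W=aW^*+b$ with $a\ne0,$ and its surface is irreducible. Otherwise we
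apply Proposition \ref{def} with $J=\R.$ Conditions (i) and (ii) hold,
the latter with $k=1.$

To check (iii), note that for $\zeta=c\eta$
$$
T(1,\eta;c)=L^{-1/2}(1-\eta W-\zeta D)L^{-1/2}.
$$
For small real $\eta$ this gives $m_j(-1,-\eta;c)=0$ and
$m_j(1,\eta;c)\le Kj^{-2}.$ The eigenvalues $\lambda_j$ of $L$ satisfy
$\lambda_j\asymp j^2$ and $\lambda_{j+1}-\lambda_j\asymp j.$ So, for a
small fixed $\varepsilon,$ the circle
$|\mu\lambda_j-1|=\varepsilon/j$ surrounds only one eigenvalue of
$L^{-1},$ and on this circle $\|(\mu L-1)^{-1}\|\le j/\varepsilon.$
Therefore $m_j(1,\eta;c)$ extends to a holomorphic function of
$(\eta,\zeta)$ for $|\eta|,|\zeta|<1/(Kj),$ bounded by $Kj^{-2}.$

It follows that $m_j^n$ differs from its Taylor polynomial of degree
$n$ by $O(j^{-2n}(j|\eta|)^{n+1}),$ uniformly in $j$ and in small real
$\eta.$ (When $j|\eta|$ is not small, the function and the polynomial
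satisfy this bound separately.) For $n\ge3$ both the Taylor
coefficients and these errors are summable in $j,$ which proves (iii).

Thus $W+cD$ has an irreducible surface for a dense set of $c.$ Letting
$c\to0$ within this set completes the proof. \qed

\section{Conclusion; examples, comments and questions}

1. Example 1 is the displaced harmonic oscillator. If $a$ is the
annihilation operator, then $L+zB=(a^*+z)(a+z)+1-z^2.$

In Example 2, substitution shows that
$f_k=(-z)^{k-1}/(b_1\cdots b_{k-1})$ is an eigenvector with eigenvalue
$1-z^2,$ since $b_{k-1}^2=k^2-1.$ This is an infinite analogue of the
endpoint family in \cite{Sh}. It shows that the condition
$\gamma\ne2\alpha$ in Proposition \ref{inf} is needed.

For Example 3 we use the gauge transform known from the theory of the
Whittaker--Hill equation (\cite{MW}, Ch.~7). Identify $e_k$ with
$i^k\sin kt$ on $(0,\pi).$ Then
$$
L+zB=-\frac{d^2}{dt^2}+iz\Big(2\sin t\,\frac d{dt}+\cos t\Big)
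=\Big(i\frac d{dt}+z\sin t\Big)^2-z^2\sin^2t,
$$
with Dirichlet conditions. Conjugation by $e^{iz\cos t}$ turns this
operator into $-d^2/dt^2-z^2\sin^2t,$ which commutes with the
reflection $t\mapsto\pi-t.$ Let $y$ solve its eigenvalue equation with
$y(0)=0,$ $y'(0)=1.$ Then $G$ is the union of the disjoint curves
$y(\pi/2)=0$ and $y'(\pi/2)=0.$ They carry the even and the odd $n,$
respectively. Notice that $L$ and $B$ have no nontrivial common
reducing subspace. \vspace{3mm}

2. In Theorem \ref{thm3}(a) there is no uniform bound for the number
of components. Let $V=0,$ let $W$ have period $\pi/r,$ and take the
Dirichlet conditions. Let $y$ be the solution with $y(0)=0,$
$y'(0)=1,$ and let $\Delta$ be the discriminant over one period. Then
$$
y(\pi)=y(\pi/r)\prod_{l=1}^{r-1}\left(\Delta-2\cos(\pi l/r)\right),
$$
so there are at least $r$ components.

The condition $W\in L^1$ cannot be relaxed to weak $L^1.$ For $V=0,$
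$W=\cot t$ and the Dirichlet conditions, the pair is admissible by
Hardy's inequality. Its eigenvalues, found by E. Schr\"odinger
\cite{Sc}, are $E_n(z)=n^2-z^2/(4n^2).$ \vspace{3mm}

3. Here are two more applications of Theorem \ref{thm4}(b).

\begin{Proposition}
\label{app}
The surface $G$ has finitely many irreducible components in each of
the following cases.

(a) $L+zB=-d^2/dt^2+V+zW$ on $\R,$ where $V,W$ are real and
continuous, and $V\sim|t|^a,$ $W\sim|t|^b$ as $|t|\to\infty,$ with
$0<b<a.$

(b) $L+zB=-\Delta+V+zW$ in a bounded domain of $\R^d$ with Dirichlet
conditions, where $V,W$ are real and bounded, $W$ is not a constant,
and the eigenvalues are simple for all real $z.$
\end{Proposition}

\begin{proof}
In (a) put $\gamma=2a/(a+2)$ and $\sigma=2(a-b)/(a+2).$ The
substitution $t=N^{2/(a+2)}u$ gives (\ref{S}), and Dirichlet--Neumann
bracketing gives (\ref{count}) with
$$
w(y,x)=\frac1\pi\int_\R\sqrt{(y-|u|^a-x|u|^b)_+}\,du.
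$$
As $x\to+\infty$ we have $\Lambda(x)\to\infty$ and
$\Lambda(x)/x\to0.$ So $\Lambda$ is not a polynomial.

In (b) put $\gamma=\sigma=2/d.$ Then (\ref{S}) holds because $W$ is
bounded. Weyl's law \cite{BS} gives (\ref{count}) with
$w(y,x)=c_d\int(y-xW)_+^{d/2},$ where $c_d>0.$ The ratio
$\Lambda(x)/x$ tends to $\operatorname{ess\,inf}W$ as $x\to+\infty$
and to $\operatorname{ess\,sup}W$ as $x\to-\infty.$ Again $\Lambda$ is
not a polynomial.
\end{proof}

Simplicity cannot be omitted in (b). In a rectangle with $V=0$ and $W$
depending on one coordinate, separation of variables gives infinitely
many components. \vspace{3mm}

4. Our arguments do not give an explicit bound for the number of
components. They do not decide whether the exceptional set in Theorem
\ref{thm1}(b) is finite, and they do not settle irreducibility in the
unmodulated case $\delta=0$ of (\ref{adm}) for $1/2<\alpha<1.$

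In Examples 1--3 we have $\gamma=2\alpha.$ {\em Under the assumptions
of Theorem \ref{thm1}, is $G$ always irreducible if
$2\alpha<\gamma$?}

\begin{thebibliography}{99}

\bibitem{ADM} J. Adduci, P. Djakov and B. Mityagin, Convergence radii
for eigenvalues of tri-diagonal matrices, Lett. Math. Phys. 91 (2010),
45--60; arXiv:0901.4031.

\bibitem{AG} P. Alexandersson and A. Gabrielov, On eigenvalues of the
Schr\"odinger operator with a complex-valued polynomial potential,
Comput. Methods Funct. Theory 12 (2012), 119--144.

\bibitem{BW} C. Bender and T. Wu, Anharmonic oscillator, Phys. Rev.
184 (1969), 1231--1260.

\bibitem{BS} M. Sh. Birman and M. Z. Solomyak, Quantitative analysis
in Sobolev imbedding theorems and applications to spectral theory,
Amer. Math. Soc. Transl. (2) 114, 1980.

\bibitem{DM} P. Djakov and B. Mityagin, Trace formula and spectral
Riemann surfaces for a class of tri-diagonal matrices, J. Approx.
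Theory 139 (2006), 293--326; arXiv:math-ph/0509030.

\bibitem{DS} D. Drasin and D. F. Shea, P\'olya peaks and the
oscillation of positive functions, Proc. Amer. Math. Soc. 34 (1972),
403--411.

\bibitem{EG} A. Eremenko and A. Gabrielov, Analytic continuation of
eigenvalues of a quartic oscillator, Comm. Math. Phys. 287 (2009),
431--457.

\bibitem{F} M. Faust, Reducibility and diagonal equality strata for
finite Jacobi pencils, arXiv:2609.28490.

\bibitem{Ga} L. G{\aa}rding, An inequality for hyperbolic polynomials,
J. Math. Mech. 8 (1959), 957--965.

\bibitem{KMS} M. Kac, W. L. Murdock and G. Szeg\H{o}, On the
eigen-values of certain Hermitian forms, J. Rational Mech. Anal. 2
(1953), 767--800.

\bibitem{K} T. Kato, Perturbation theory for linear operators, 2nd
ed., Springer, 1976.

\bibitem{LG} P. Lelong and L. Gruman, Entire functions of several
complex variables, Springer, 1986.

\bibitem{MW} W. Magnus and S. Winkler, Hill's equation, Interscience,
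1966.

\bibitem{MSW} J. Meixner, F. W. Sch\"afke and G. Wolf, Mathieu
functions and spheroidal functions and their mathematical foundations,
Lecture Notes in Math. 837, Springer, 1980.

\bibitem{R} W. Rudin, Functional analysis, 2nd ed., McGraw-Hill, 1991.

\bibitem{Sc} E. Schr\"odinger, A method of determining
quantum-mechanical eigenvalues and eigenfunctions, Proc. Roy. Irish
Acad. A 46 (1940), 9--16.

\bibitem{Sh} B. Shapiro, Reducibility of spectral curves of finite
Jacobi pencils, arXiv:2605.14817.

\bibitem{Si} B. Simon, Trace ideals and their applications, 2nd ed.,
Amer. Math. Soc., 2005.

\bibitem{V} H. Volkmer, On Riemann surfaces of analytic eigenvalue
functions, Complex Var. Theory Appl. 49 (2004), 169--182.

\end{thebibliography}

\end{document}
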